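\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem*{MQues}{Main Question}
\theoremstyle{remark}
\newtheorem{ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Setup}{Setup}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ddiv}{div}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}

\begin{document}

\title{Log terminal singularities forcing general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
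We construct isolated log terminal singularities, in dimension $12$ and in every dimension at least $14$, such that any variety on which one of them appears is of general type, with canonical volume above any prescribed bound. In these dimensions this settles the log terminal case of a realization problem which goes back to Enriques. The same method gives terminal hypersurface double points, with arbitrarily large minimal log discrepancy, which appear on no uniruled variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how much one mild singular point can tell about the birational type of the whole variety. All varieties are defined over $\C$, and log terminal (klt) is meant in the sense of Kawamata.

\begin{Setup}\label{Setup1}
Let $o\in V$ be an isolated normal singularity of an $n$-dimensional variety. A variety $X$ {\it contains} this singularity if $\widehat{\O}_{X,x}\simeq\widehat{\O}_{V,o}$ for some closed point $x\in X$. We impose nothing on $X$ away from $x$. When we say that $X$ is of general type, or speak of its {\it canonical volume}, we refer to a smooth projective variety birational to $X$.
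\end{Setup}

Enriques asked whether every normal surface singularity is contained in a rational surface. Ciliberto and Greco \cite{CG} showed that this is false. More generally, given an algebraic family of surfaces, they found singularities which lie on no surface birational to a member of the family. In the other direction, Bogomolov, Cascini and de Oliveira \cite{BCdO} realized every isolated singularity on a simply connected projective variety. Their varieties are of general type, and they expected that this cannot be avoided for arbitrary singularities.

For log terminal singularities one would rather expect the opposite. They are rational singularities and are regarded as the local counterpart of Fano varieties. The fibers of their resolutions are rationally chain connected \cite{HM}. Every log terminal surface singularity $\C^2/\Gamma$ lies on the rational surface $\mathbb{P}^2/\Gamma$, and every singularity with a good $\G_m$-action lies on a uniruled variety. Thus the log terminal case of the above problems reads as follows. We have not found it treated in the published literature.

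\begin{MQues}[cf., \cite{CG, BCdO}]
Is every isolated log terminal singularity contained in a uniruled variety, or at least in some variety which is not of general type?
\end{MQues}

Even the weaker form has a negative answer. Here is a summary of our results, whose precise forms are in the places indicated.

\begin{Thm}\label{intro.thm}
The following hold.
\begin{enumerate}
\item \label{intro.1} (Theorem \ref{ex.thm}, Example \ref{ex.dim}) Let $n=12$ or $n\ge 14$, and let $v>0$. There is an isolated $n$-dimensional log terminal singularity such that every variety containing it is of general type and has canonical volume larger than $v$. It is the quotient of a hypersurface double point by a group of order $2$ or $3$.
\item \label{intro.2} (Theorem \ref{ex.thm}, Example \ref{ex.dim}) For every integer $a\ge 2$ and every $n$ large enough in terms of $a$, there is an isolated $n$-dimensional terminal hypersurface double point, with minimal log discrepancy $a$, which is contained in no uniruled variety.
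\item (Theorem \ref{untouched}) If a projective $\Q$-factorial variety contains one of these singularities and is terminal elsewhere, then every flip and divisorial contraction of its minimal model program (MMP) is an isomorphism near that point.
\end{enumerate}
\end{Thm}

The proofs use neither the abundance conjecture nor termination of arbitrary flips. Our smallest example is the following.

\begin{ex}
Give the variables $y_1,\dots,y_7$ weight $3$ and $z_1,\dots,z_5$ weight $5$. Let $\Phi(y,z)$ be general among the forms of weight $90$ in the square of the ideal $(y_1^5-z_1^3,\,y_2,\dots,y_7,\,z_2,\dots,z_5)$. For $k\gg 0$ and general $\alpha_i,\beta_j\in\C$, consider
\[
\Bigl\{w^2=\Phi(y,z)+\sum_{i}\alpha_iy_i^{10k}+\sum_{j}\beta_jz_j^{6k}\Bigr\}\Big/\pm1\ \subset\ \C^{13}/\pm 1 .
\]
The origin is an isolated log terminal singularity of dimension $12$ which lies only on varieties of general type. If we delete the two sums, we get a cone, which is uniruled and singular along a curve. As $k$ grows, our singularity agrees with this cone to arbitrarily high order.
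\end{ex}

The argument has two parts. A weighted blow up of the point extracts a Fano variety $E$ on which all anticanonical $\Q$-divisors have very small multiplicities. In \S\ref{sec:2} we show that the MMP cannot reach such a point. For a non-canonical point we show moreover that the MMP can only end at a Fano variety, a rationally connected Calabi--Yau variety, or a variety with big canonical divisor. Boundedness theorems are available in all three cases. In \S\ref{sec:3} we construct an unbounded family of singularities sharing the same $E$, by smoothing the singular curve of a cone to higher and higher order.

Several ideas are borrowed. Playing an unbounded family of germs against a bounded family of varieties is in the spirit of \cite{CG}. Our condition on $E$ is a strict form of Pukhlikov's divisorial canonicity \cite{Puk}, and it is close to the description of exceptional singularities by plt blow ups \cite{Pro}. We compare $E$ with its transform under a flip by adjunction, as in Shokurov's special termination \cite{Sho}. Weighted hypersurfaces with repeated large weights appear in \cite{BPT}, and multiplicity estimates of a similar kind on weighted hypersurfaces in \cite{JK}.

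\section{Points avoided by the minimal model program}\label{sec:2}

\subsection{Review of known results}

We follow the terminology of \cite{KM}, and use its cone theorem, base point free theorem and negativity lemma freely. We write $A_X(P)$ for the log discrepancy of a prime divisor $P$ over $X$. A {\it contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\O_X=\O_Z$.

\begin{Thm}\label{known}
Let $(X,\Delta)$ be a pair with $\Delta\ge0$.
\begin{enumerate}
\item \label{k.mmp} (\cite{BCHM}) Flips of klt pairs exist. Suppose that $(X,\Delta)$ is projective, $\Q$-factorial and klt, and run the $(K_X+\Delta)$-MMP with scaling of an ample divisor. It ends at a Mori fiber space if $K_X+\Delta$ is not pseudo-effective, and at a minimal model if $K_X+\Delta$ is big. If it does not terminate, the scaling numbers tend to $0$.
\item \label{k.zero} (\cite{Nak, Dru, Gon}) Let $X$ be projective, $\Q$-factorial and klt, with $K_X$ pseudo-effective. Suppose that $K_X$ has numerical dimension $0$, that is, for each ample Cartier divisor $B$ the numbers $h^0(mK_X+B)$ are bounded as $m$ runs over the positive multiples of the Cartier index. Then the $K_X$-MMP with scaling ends at a variety $X'$ with $K_{X'}\sim_\Q0$.
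\item \label{k.conn} (\cite[17.4]{K+}) If $f\colon X\to Z$ is a contraction and $-(K_X+\Delta)$ is $f$-nef and $f$-big, the non-klt locus of $(X,\Delta)$ meets each fiber in a connected set.
\item \label{k.inv} (\cite[17.6]{K+}, \cite{Kaw}) Let $S$ be a normal component of $\Delta$ with coefficient $1$, and write $(K_X+\Delta)|_S=K_S+\Delta_S$. If $(S,\Delta_S)$ is klt (resp., lc), then $(X,\Delta)$ is plt (resp., lc) near $S$.
\item \label{k.acc} (\cite[Theorems 1.1, 1.5]{HMX14}) In bounded dimension, the log canonical thresholds of reduced $\Q$-Cartier divisors on klt varieties satisfy the ascending chain condition (ACC). So do the numbers $t$ for which there is a projective lc pair $(F,tS)$ with $S\neq0$ reduced and $K_F+tS\equiv0$.
\item \label{k.rc} (\cite{Zha, GHS}) Klt Fano varieties are rationally connected. A contraction of projective varieties with rationally connected base and general fiber has rationally connected total space.
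\end{enumerate}
\end{Thm}

\begin{Thm}\label{bdd}
Fix $n$, $\epsilon>0$ and $v>0$, and consider $n$-dimensional projective $\epsilon$-lc varieties $X$.
\begin{enumerate}
\item \label{b.fano} (\cite[Theorem 1.1]{Bir21}) Those with $-K_X$ ample form a bounded family.
\item \label{b.gt} (\cite[Theorems 1.3, 1.6]{HMX14}, \cite[Theorem 3.1]{HMX13}) Those with $K_X$ ample and $K_X^n\le v$ form a bounded family.
\item \label{b.cy} (\cite[Theorem 1.6]{Bir23}) Those which are rationally connected with $-K_X$ nef are isomorphic in codimension one to members of a bounded family of normal projective varieties.
\end{enumerate}
\end{Thm}

We measure the complexity of an $n$-dimensional isolated singularity by the colength of its Jacobian ideal,
\[
\tau(o\in V):=\operatorname{length}\bigl(\O_{V,o}/\Fitt_n(\Omega_{V})\bigr).
\]
It depends only on the completed local ring. In a bounded family of varieties, $\tau$ is bounded on the isolated singular points. Indeed, Fitting ideals commute with base change, and the isolated points of the fibers of a morphism between schemes of finite type over $\C$ have bounded length.

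\subsection{A criterion via plt blow up}

\subsubsection{Setup and statements}

\begin{Setup}\label{Setup2}
In Setup \ref{Setup1}, suppose that $n\ge3$, that $o\in V$ is klt and that $\widehat{\O}_{V,o}$ is $\Q$-factorial. Fix $r\in\Z_{>0}$ such that $rK_V$ is Cartier at $o$. Let $\pi\colon Y\to V$ be a plt blow up. This means that $\pi$ is projective and is an isomorphism over $V\setminus\{o\}$, that $E=\pi^{-1}(o)$ is a prime divisor with $-E$ $\pi$-ample, and that $(Y,E)$ is plt near $E$. We assume that $Y$ is smooth at the codimension one points of $E$. Put $A:=A_V(E)$ and $L:=-E|_E$. Then $E$ is a klt Fano variety and
\[
K_Y+E=\pi^*K_V+AE,\qquad -K_E\sim_\Q AL.
\]
Our main assumption is that there are rational numbers $\lambda>A$ and $0<\theta<1$ such that every effective $\Q$-divisor $D\sim_\Q L$ on $E$ satisfies
\begin{align}
(\lfloor\lambda\rfloor+1)\ord_PD&\le\theta
&&\text{for each prime divisor } P\subset E, \tag{T1}\label{T1}\\
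\lambda\ord_PD&\le\theta\,(A_E(P)-1)
&&\text{for each exceptional prime divisor $P$ over } E. \tag{T2}\label{T2}
\end{align}
\end{Setup}

\begin{defn}
A {\it model} of the singularity is a normal projective $\Q$-factorial variety $X$ which contains it at a point $x$, such that $X\setminus\{x\}$ is terminal.
\end{defn}

Any variety containing the singularity is birational to a model which is smooth away from $x$: compactify an affine neighborhood of $x$ and resolve the other singularities. Since $\pi$ is the blow up of an ideal cosupported at $o$, each model has a corresponding blow up with the same properties, which we again write as $\pi\colon Y\to X$. This $Y$ is $\Q$-factorial and smooth in codimension two. Every model is $\frac1r$-lc.

\begin{Thm}\label{untouched}
In Setup \ref{Setup2}, let $x\in X$ be a model. Let $f\colon X\to Z$ be a contraction with $\dim Z>0$ such that $-K_X$ is $f$-nef and $f$-big. Then $f^{-1}(f(x))=\{x\}$. In particular, $f$ is birational and is an isomorphism over a neighborhood of $f(x)$.
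\end{Thm}

The bigness assumption is vacuous if $f$ is birational. It follows that flips and divisorial contractions of a $K_X$-MMP take models to models.

\begin{Thm}\label{criterion}
Given $n$, $r$ and $v>0$, there is a number $\tau_0$ with the following property. If a singularity as in Setup \ref{Setup2} has $\tau(o\in V)>\tau_0$, then for every model $X$ of it,
\begin{enumerate}
\item $K_X$ is pseudo-effective;
\item if $A<1$, then $K_X$ is big and $\vol(K_X)>v$.
\end{enumerate}
\end{Thm}

We prove both theorems in \S\ref{sec:proofs}, after one preparation.

\subsubsection{Extremal rays meeting the exceptional divisor}

The next inequality says that an effective divisor cannot be very negative on such a ray, compared with its degree on $E$.

\begin{prop}\label{key}
In Setup \ref{Setup2}, let $Y'$ be a $\Q$-factorial quasi-projective variety which is smooth in codimension two. Suppose that it contains, as an open subset, a neighborhood of $E$ in the blow up of some model. Let $\varphi\colon Y'\to Z$ be the contraction of a $(K_{Y'}+\Delta)$-negative extremal ray $R$, where $(Y',\Delta)$ is klt. Assume
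\[
E\cdot R>0,\qquad (K_{Y'}+(1-\lambda)E)\cdot R\le0 .
\]
Let $G$ be an effective $\Q$-divisor whose support does not contain $E$, and let $s,u\in\Q$ satisfy $G|_E\sim_\Q sL$ and $(G+uE)\cdot R=0$. Then $u\le\theta s$.
\end{prop}

\begin{proof}
As $s\ge0$, we may assume $u>0$. Then $G\cdot R<0$, so $\varphi$ is birational. Since $E$ is negative on the curves inside $E$, the restriction $\varphi|_E$ is finite. Since $E$ is $\varphi$-ample, all fibers of $\varphi$ have dimension at most one. A contracted curve lies in $G$ and meets $E$, so $G|_E\neq0$ and $s>0$. Thus \eqref{T1} and \eqref{T2} apply to $D=\frac1sG|_E$.

Suppose first that $\varphi$ contracts a prime divisor $F$. Then $\dim\varphi(F)=n-2$. Let $S\subset Y'$ be the preimage of the intersection of $n-2$ general hyperplane sections of $Z$. It is a smooth surface in the smooth locus of $Y'$, and $F|_S$ is a reduced union of general fibers of $F\to\varphi(F)$. Let $C$ be a component of $F|_S$, and put $d:=E\cdot C\in\Z_{>0}$. By adjunction on $S$,
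\[
-F\cdot C\le-(C^2)_S\le K_{Y'}\cdot C+2\le(\lambda-1)d+2 .
\]
This implies $-F\cdot C\le(\lfloor\lambda\rfloor+1)d$. For $d=1$ this is because the left hand side is an integer, and for $d\ge2$ it is because $(\lambda-1)d+2\le\lambda d$.

Write $G=\beta F+G'$, where $F$ is not a component of $G'$. By generality, $C$ is not contained in $G'$. Hence
\[
-ud=G\cdot C\ge\beta F\cdot C\ge-\beta(\lfloor\lambda\rfloor+1)d .
\]
Let $P$ be a component of $F\cap E$. It is a divisor on $E$, and $F$ is Cartier at its generic point, so $\ord_P(G|_E)\ge\beta$. By \eqref{T1}, $u\le(\lfloor\lambda\rfloor+1)\beta\le\theta s$.

Suppose next that $\varphi$ is small. Let $\varphi^+\colon Y^+\to Z$ be the flip, and denote strict transforms by the superscript $+$. Define $\lambda'\le\lambda$ by $(K_{Y'}+E)\cdot R=\lambda'E\cdot R$. Divisors trivial on $R$ descend to $Z$, so over $Z$ we have
\begin{equation}\label{flip.rel}
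G^+\equiv-uE^+,\qquad K_{Y^+}+E^+\equiv\lambda'E^+ .
\end{equation}
Moreover $-E^+$ is $\varphi^+$-ample, so $E^+$ contains all the flipped curves.

Let $\bar E$ be the normalization of $E^+$. As $E$ is the normalization of $\varphi(E)$, we get a projective birational morphism $\nu\colon\bar E\to E$, and it contracts some curve. Since $\dim\varphi(\Exc\varphi)\le n-3$, the map $Y'\dashrightarrow Y^+$ is an isomorphism at all codimension one points of $E$. Therefore
\[
N:=\tfrac1u\bigl(\nu^*(G|_E)-G^+|_{\bar E}\bigr)
\]
is $\nu$-exceptional. By \eqref{flip.rel}, $N\equiv E^+|_{\bar E}$ over $E$, so $-N$ is $\nu$-ample. Hence $N\neq0$, and $N\ge0$ by the negativity lemma. Let $P$ be a component of $N$, with coefficient $c>0$. Since $G^+|_{\bar E}\ge0$, we have
\begin{equation}\label{ineq1}
\ord_P(G|_E)\ge uc .
\end{equation}

Write $(K_{Y^+}+E^+)|_{\bar E}=K_{\bar E}+\Theta$, where the different $\Theta$ is effective \cite[\S4.1]{Kol13}. The divisor $K_{\bar E}+\Theta-\nu^*K_E$ is $\nu$-exceptional. By \eqref{flip.rel} it is numerically equivalent to $\lambda'N$ over $E$, so it equals $\lambda'N$ by the negativity lemma. Its coefficient along $P$ gives
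\begin{equation}\label{ineq2}
A_E(P)-1\le\lambda'c\le\lambda c .
\end{equation}
Combining \eqref{ineq1}, \eqref{T2} and \eqref{ineq2}, we get
$\lambda uc\le\theta s\,(A_E(P)-1)\le\theta s\lambda c$. Thus $u\le\theta s$.
\end{proof}

\subsubsection{Details of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{untouched}]
Replace $Z$ by an affine neighborhood of $z:=f(x)$, and $X$, $Y$ by its preimages. As $\dim Z>0$, there is a nonzero regular function on $Z$ vanishing at $z$. Write its divisor on $Y$ as $j(E+G)$, where $j>0$ and $G\ge0$ does not contain $E$. Then
\[
G\sim_\Q-E,\qquad G|_E\sim_\Q L,\qquad K_Y+E+AG\sim_\Q\pi^*K_X .
\]
By \eqref{T1} and \eqref{T2}, the pair $(E,AG|_E)$ is klt. So $(Y,E+AG)$ is plt near $E$ by Theorem \ref{known} \eqref{k.inv}. By Theorem \ref{known} \eqref{k.conn}, no other component of its non-klt locus meets the fiber over $z$. After shrinking $Z$, the pair $(Y,\Delta)$ with $\Delta:=\frac12E+AG$ is therefore klt.

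Suppose that the connected fiber $f^{-1}(z)$ is not $\{x\}$. Then it contains a curve through $x$, whose strict transform is positive on $E$. So some extremal ray $R$ of $\overline{NE}(Y/Z)$ has $E\cdot R>0$. Both
\[
K_Y+\Delta\sim_\Q\pi^*K_X-\tfrac12E\quad\text{and}\quad K_Y+(1-\lambda)E=\pi^*K_X-(\lambda-A)E
\]
are negative on $R$. Hence $R$ can be contracted, and Proposition \ref{key} applies to $G$ with $s=u=1$. It gives $1\le\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $X$ be a model for which one of the conclusions fails. We bound $\tau(o\in V)$ in terms of $n$, $r$ and $v$.

\medskip\noindent{\it Step 1: $K_X$ is not pseudo-effective.}
The $K_X$-MMP ends at a Mori fiber space $X'\to Z$. By Theorem \ref{untouched}, $X'$ is a model and $Z$ is a point. So the singularity lies on a $\frac1r$-lc Fano variety, and $\tau$ is bounded by Theorem \ref{bdd} \eqref{b.fano}.

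\medskip\noindent{\it Step 2: $K_X$ is big and $\vol(K_X)\le v$.}
The $K_X$-MMP ends at a model $X'$ with $K_{X'}$ nef and big. By Theorem \ref{untouched}, the contraction from $X'$ to its canonical model is an isomorphism near $x$. The canonical model is $\frac1r$-lc, so $\tau$ is bounded by Theorem \ref{bdd} \eqref{b.gt}.

\medskip
It remains to treat the case where $A<1$ and $K_X$ is pseudo-effective but not big. Put $b:=1-A\in(0,1)$, so that $\pi^*K_X=K_Y+bE$.

\medskip\noindent{\it Step 3: $\pi^*K_X-\sigma E$ is not pseudo-effective for any rational $\sigma>0$.}
Suppose that it is. Choose a rational number $\eta$ with
\[
0<\eta<\min\{b,\ \lambda-A,\ (1-\theta)\sigma\},
\]
and put $c:=b-\eta$. Then $(Y,cE)$ is klt and $K_Y+cE=\pi^*K_X-\eta E$ is pseudo-effective. Run the $(K_Y+cE)$-MMP $Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ with scaling of an ample divisor $H$.

We claim that each step is an isomorphism near $E$. Otherwise, let $R$ be the first ray, say on $Y_i$, whose locus meets $E$. The earlier steps are $K$-negative and take place away from $E$, so $Y_i$ is smooth in codimension two. As $(K_{Y_i}+cE)|_E\sim_\Q\eta L$ is ample, no curve of $R$ lies in $E$. Hence $E\cdot R>0$, and we normalize $R$ by $E\cdot R=1$. The divisor $M:=K_{Y_i}+bE$ satisfies $M|_E\sim_\Q0$ and $M\cdot R<\eta$. In particular,
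\[
(K_{Y_i}+(1-\lambda)E)\cdot R=M\cdot R-(\lambda-A)<0 .
\]
Let $B_i$ be the transform on $Y_i$ of the pullback of an ample divisor on $X$. It is big, and $B_i|_E\sim_\Q0$. For rational $\delta>0$, the divisor $M-\sigma E+\delta B_i$ is big. So we can write
\[
M+\delta B_i\sim_\Q sE+G,
\]
where $s\ge\sigma$ and $G\ge0$ does not contain $E$. Then $G|_E\sim_\Q sL$ and $u:=-G\cdot R>s-\eta-\delta B_i\cdot R$. Proposition \ref{key} gives
\[
(1-\theta)\sigma\le(1-\theta)s<\eta+\delta B_i\cdot R .
\]
For small $\delta$ this contradicts the choice of $\eta$, which proves the claim.

Let $t>0$ be a small rational number. By Theorem \ref{known} \eqref{k.mmp}, finitely many steps, all non-positive for $K_Y+cE+tH$, lead to some $Y_i$ on which the transform $N_t$ of $K_Y+cE+tH$ is nef. By the claim, the pullbacks of $E$ from $Y$ and from $Y_i$ to a common resolution agree. Therefore
\[
\vol(\pi^*K_X+tH)=\vol(N_t+\eta E).
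\]
The divisor $N_t+\eta E$ is nef, because it restricts to $tH|_E$ on $E$ and $E$ is non-negative on all other curves. So
\[
\vol(N_t+\eta E)=N_t^n+\eta\sum_{k=0}^{n-1}E\cdot N_t^k\cdot(N_t+\eta E)^{n-1-k}
\ge\eta\,(\eta L+tH|_E)^{n-1}\ge\eta^nL^{n-1}.
\]
Letting $t\to0$, we find that $K_X$ is big, a contradiction.

\medskip\noindent{\it Step 4: $X$ is rationally connected and $K_X$ has numerical dimension $0$.}
Take positive rational numbers $c_k<b$ converging to $b$. By Step 3, the $(K_Y+c_kE)$-MMP ends at a Mori fiber space $Y^{(k)}\to Z^{(k)}$. Let $E^{(k)}$ be the pushforward of $E$. As $K_{Y^{(k)}}+bE^{(k)}$ is pseudo-effective, $E^{(k)}$ is ample over $Z^{(k)}$, and there is $t_k\in(c_k,b]$ with
\[
K_{Y^{(k)}}+t_kE^{(k)}\equiv0\quad\text{over } Z^{(k)}.
\]
The log canonical threshold of $E^{(k)}$ exceeds $c_k$. By the first ACC in Theorem \ref{known} \eqref{k.acc}, it is at least $b$ for $k\gg0$. The second ACC, applied to the general fibers, then shows that $t_k=b$ for $k\gg0$. We fix such a $k$.

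The divisor $E^{(k)}$ is birational to the klt Fano variety $E$, and it dominates $Z^{(k)}$. The general fiber of $Y^{(k)}\to Z^{(k)}$ is also a klt Fano variety. So $X$ is rationally connected by Theorem \ref{known} \eqref{k.rc}.

Let $B$ be an ample Cartier divisor on $X$. The pushforward of $\pi^*B$ to $Y^{(k)}$ is numerically equivalent over $Z^{(k)}$ to $j_0E^{(k)}$ for some number $j_0$. For any $\Gamma\in|mK_X+B|$, the pushforward of $\pi^*\Gamma$ is effective. It is again numerically equivalent to $j_0E^{(k)}$ over $Z^{(k)}$, since $t_k=b$. Intersecting with a general curve in a general fiber, we get $\ord_E\Gamma\le j_0$. Hence, when $mK_X$ is Cartier, $H^0(X,mK_X+B)$ injects into
\[
\O_{X,x}/\{h\mid\ord_Eh>j_0\}.
\]
The dimension of this space is finite and independent of $m$, as required.

\medskip\noindent{\it Step 5: conclusion.}
By Theorem \ref{known} \eqref{k.zero} and Theorem \ref{untouched}, the $K_X$-MMP ends at a model $X'$ with $K_{X'}\sim_\Q0$. It is rationally connected and $\frac1r$-lc. By Theorem \ref{bdd} \eqref{b.cy}, it is isomorphic in codimension one to a variety $X''$ in a bounded family. It suffices to show that $X''$ still contains the singularity.

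Let $H'$ be the strict transform on $X'$ of a general very ample divisor on $X''$. It is big and movable, and its ample model is $X''$. For small $\epsilon>0$, the $(K_{X'}+\epsilon H')$-MMP with scaling terminates and consists of flops. By Theorem \ref{untouched}, each flop is an isomorphism near $x$. Being small and crepant, it takes a model to a model. On the last model the transform of $H'$ is semiample, and it defines a birational contraction onto $X''$. By Theorem \ref{untouched} once more, this contraction is an isomorphism near $x$. So $\tau$ is bounded.
\end{proof}

\section{Construction by equations and weights}\label{sec:3}

We now produce singularities as in Setup \ref{Setup2}, with fixed $(E,L)$ and unbounded $\tau$. The variety $E$ will be a double cover of a weighted projective space.

\begin{Setup}\label{Setup3}
Fix positive integers $p<q$, $a$, $r$, $m_1$, $m_2$ such that
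\begin{enumerate}
\item $p$, $q$ and $r$ are pairwise coprime;
\item \label{small} $2a<p$ and $(\lfloor a/r\rfloor+1)\,r<p$;
\item $m_1>q$ and $m_2>p$, and $e:=pm_1+qm_2-a$ is divisible by $pq$.
\end{enumerate}
Put $n:=m_1+m_2$. Let $\G_m$ act on $\A^{n+1}$ with weight $p$ on $y_1,\dots,y_{m_1}$, weight $q$ on $z_1,\dots,z_{m_2}$ and weight $e$ on $w$. Put $\xi:=y_1^q-z_1^p$, and let $\Sigma\subset\A^n$ be the curve with ideal
\[
I:=(\xi,\ y_2,\dots,y_{m_1},\ z_2,\dots,z_{m_2})\subset\C[y,z].
\]
Let $\Phi$ be a general form of weight $2e$ in $I^2$. We set
\[
Q:=\C[y,z,w]/(w^2-\Phi),\qquad W:=\Spec Q,\qquad E:=\Proj Q .
\]
\end{Setup}

Let us describe the singularities of $W$ and $E$. For $i,j\ge2$, the forms of weight $2e$ in $I^2$ include
\[
y_i^{2e/p},\quad z_j^{2e/q},\quad \xi^2y_1^{2e/p-2q},\quad\xi^2z_1^{2e/q-2p},\quad y_i^2y_1^{2e/p-2},\quad z_j^2z_1^{2e/q-2}.
\]
The first four types have no common zero outside $\Sigma$. So, by Bertini's theorem, $W$ is smooth outside the curve $\Sigma\times\{0\}$. The set $\Sigma\setminus\{0\}$ is a single free $\G_m$-orbit. The last four types show that the Hessian of $\Phi$ transversal to it is nondegenerate. In particular $Q$ is a normal domain. It is factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA2}, as it is a graded hypersurface ring which is regular in codimension three.

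The variety $E$ is covered by the charts $T/\mu_p$ with $T=W\cap\{y_i=1\}$, and $T/\mu_q$ with $T=W\cap\{z_j=1\}$. Each $T$ is a double cover of $\A^{n-1}$. It is smooth except for ordinary double points, all lying over one point of $E$, which we call the {\it node}. The group $\mu_q$ acts freely outside $\{y=0\}$. Along this locus $T$ is smooth, and the locus is smooth of codimension $m_1$ in $T$. The same holds for $\mu_p$ and $\{z=0\}$, with codimension $m_2$. We call the image of these two loci the {\it orbifold locus} of $E$. The form $dy\wedge dz/w$ generates $\omega_W$ and has weight $a$, so $K_E\sim\O_E(-a)$.

\begin{prop}\label{mult}
Every effective $\Q$-divisor $D\sim_\Q\O_E(r)$ satisfies
\begin{enumerate}
\item $\ord_PD\le r/p$ for each prime divisor $P\subset E$;
\item $\ord_PD\le\frac{2r}{p}(A_E(P)-1)$ for each exceptional prime divisor $P$ over $E$.
\end{enumerate}
\end{prop}

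\begin{proof}
Write $D=\frac rk\ddiv(h)$ with $h\in Q$ homogeneous of weight $k$. The irreducible factors of $h$ have weight at least $p$, which proves (1).

For (2), let $B:=\frac{p}{2k}\ddiv(h|_T)$ be the pullback of $\frac{p}{2r}D$ to a chart $T$. The norm $h(y,z,w)h(y,z,-w)$ is a nonzero form of weight $2k$ in $\C[y,z]$. Its restriction $h^\sharp$ to $\A^{n-1}$ is a nonzero polynomial of ordinary degree at most $2k/p$. So $h^\sharp$ has order at most $2k/p$ at every point. We use this twice.

(i) Let $\tilde o$ be a smooth point of $T$. The order of $h$ at $\tilde o$ is at most that of $h^\sharp$ at its image. This is clear if the double cover is unramified at $\tilde o$. Otherwise there are local coordinates in which $h(w,\zeta)h(-w,\zeta)=h^\sharp(w^2,\zeta)$, and it is again clear. Thus $B$ has multiplicity at most $1$ at $\tilde o$.

Now let $\Lambda\subset T$ be a subvariety of codimension $c$ which is smooth at $\tilde o$. Let $H_1,\dots,H_{c-1}$ be defined by general linear combinations of $c$ local equations of $\Lambda$. The tangent space of $\bigcap H_i$ at $\tilde o$ is spanned by that of $\Lambda$ and one general vector. So the restriction of $B$ to the smooth germ $\bigcap H_i$ still has multiplicity at most $1$, and hence is lc. By Theorem \ref{known} \eqref{k.inv}, $(T,B+\sum_{i=1}^{c-1}H_i)$ is lc near $\tilde o$.

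(ii) Let $\tilde o\in T$ be an ordinary double point. Let $H_1,\dots,H_{n-3}$ be the preimages of general hyperplanes through its image in $\A^{n-1}$. Their intersection $S$ is analytically $\{w^2=\zeta_1\zeta_2\}$. It is covered by $\C^2$ via $(\zeta_1,\zeta_2,w)=(s_1^2,s_2^2,s_1s_2)$, \'etale in codimension one. On this cover $h(s_1,s_2)h(s_1,-s_2)=h^\sharp(s_1^2,s_2^2)$, so $h$ has order at most $2k/p$ there. Hence $(S,B|_S)$ is lc. By Theorem \ref{known} \eqref{k.inv}, $(T,B+\sum_{i=1}^{n-3}H_i)$ is lc near $\tilde o$.

Let $P$ be exceptional over $E$. Choose a chart $T$ over a general point of its center, and a divisor $\tilde P$ over $T$ lying above $P$, with ramification index $\varepsilon$. As $T\to E$ is \'etale in codimension one,
\[
\varepsilon\Bigl(A_E(P)-\frac{p}{2r}\ord_PD\Bigr)=A_T(\tilde P)-\ord_{\tilde P}B .
\]
We have to show that the right hand side is at least $\varepsilon$. We apply (i) or (ii) at a general point $\tilde o$ of the center of $\tilde P$. In each case below, all the $H_i$ contain this center, so the right hand side is at least their number.
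\begin{itemize}
\item If the center lies in $\{y=0\}$, take $\Lambda=\{y=0\}$. We get $m_1-1\ge q\ge\varepsilon$. The case of $\{z=0\}$ is the same.
\item If the center lies over the node, then $\varepsilon=1$ and we get $n-3\ge1$.
\item Otherwise $\varepsilon=1$. Take for $\Lambda$ the center itself, whose codimension is at least $2$. \qedhere
\end{itemize}
\end{proof}

We next perturb the cone by terms of higher weight. Let $N>2e$, and let $\Psi\in\C[y,z]$ be a polynomial such that
\begin{equation}\tag{$*_N$}\label{star}
\parbox{0.8\textwidth}{all its monomials have weight at least $N$ and congruent to $2e$ modulo $r$, and $\tilde V_\Psi:=\{w^2=\Phi+\Psi\}$ has an isolated singularity at the origin.}
\end{equation}
Such $\Psi$ exist for every $N$. By Bertini's theorem we can take a general linear combination of the $y_i^{N'/p}$ and $z_j^{N'/q}$, where $N'\ge N$ and $N'\equiv2e$ modulo $pqr$. The subgroup $\mu_r\subset\G_m$ acts on $\tilde V_\Psi$, freely outside the origin. We write $o\in V_\Psi$ for the germ of $\tilde V_\Psi/\mu_r$ at the origin.

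\begin{Thm}\label{ex.thm}
In Setup \ref{Setup3}, for each $v>0$ there is $N$ such that, whenever $\Psi$ satisfies \eqref{star}, the singularity $o\in V_\Psi$ is klt and the following hold.
\begin{enumerate}
\item If $a<r$, every variety containing it is of general type and has canonical volume larger than $v$.
\item If $r=1$ and $a\ge2$, it is terminal and no variety containing it is uniruled. If moreover $m_1\ge aq$ and $m_2\ge ap$, its minimal log discrepancy is $a$.
\end{enumerate}
\end{Thm}

\begin{proof}
We first verify Setup \ref{Setup2}. The completed local ring of $\tilde V_\Psi$ at the origin is factorial by \cite[XI, 3.14]{SGA2}. Taking norms, we see that the class group of $\widehat{\O}_{V_\Psi,o}$ is killed by $r$.

Let $\Psi_d$ be the part of $\Psi$ of weight $d$, and consider the degeneration to the cone
\[
\mathcal V:=\Bigl\{w^2=\Phi+\sum_{k\ge1}t^k\Psi_{2e+kr}\Bigr\}\subset\A^{n+1}\times\A^1_t .
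\]
It is $\G_m$-invariant if $t$ has weight $-r$, and its affine quotient is $\tilde V_\Psi/\mu_r$. The quotient $Y$ of $\mathcal V\setminus\{y=z=w=0\}$ by $\G_m$ is the weighted blow up at $o$. Its exceptional divisor $\{t=0\}$ is $E$, and $L=-E|_E\sim\O_E(r)$.

The charts of $Y$ are $\mathcal T/\mu_p$ and $\mathcal T/\mu_q$, where $\mathcal T$ is $\mathcal V\cap\{y_i=1\}$ or $\mathcal V\cap\{z_j=1\}$. Each $\mathcal T$ contains the corresponding $T$ as the Cartier divisor $\{t=0\}$. The group acts freely except over the orbifold locus of $E$, since $r$ is prime to $pq$. As $T$ is klt, $(Y,E)$ is plt near $E$ by Theorem \ref{known} \eqref{k.inv}. Moreover $Y$ is smooth along $E$ outside the orbifold locus and the node. From $K_E\sim\O_E(-a)$ we get $A=a/r>0$, so $o\in V_\Psi$ is klt. Finally, Proposition \ref{mult} and Setup \ref{Setup3} \eqref{small} give \eqref{T1} and \eqref{T2}, for $\lambda$ slightly larger than $a/r$ and $\theta$ close to $1$.

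We also need that $Y$ is canonical near $E$. At the node it is Gorenstein and klt, hence canonical. Over the orbifold locus $\mathcal T$ is smooth, and the fixed loci have codimension $m_1+1$ and $m_2+1$. So a divisor $P$ over $Y$ centered in the orbifold locus has
\begin{equation}\label{orb}
A_Y(P)\ge\min\Bigl\{\frac{m_1+1}{q},\frac{m_2+1}{p}\Bigr\}>1 .
\end{equation}

Next we show that $\tau(o\in V_\Psi)\to\infty$ as $N\to\infty$, uniformly in $\Psi$. Both $V_\Psi$ and $V_0:=W/\mu_r$ are subvarieties of $\A^{n+1}/\mu_r$, and their ideals agree modulo monomials of weight at least $N$. So, for any given $k$ and all large $N$,
\[
\O_{V_\Psi,o}/\m^{k+1}\simeq\O_{V_0,o}/\m^{k+1}.
\]
For a local ring $\O$, the quotient $\O/\m^{k+1}$ determines $\Omega_{\O}\otimes\O/\m^k$, hence also $\O/(\Fitt_n(\Omega_\O)+\m^k)$. For $V_0$ the latter has length at least $k$, because $V_0$ is singular along a curve. Thus $\tau(o\in V_\Psi)\ge k$.

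Now take any variety containing $o\in V_\Psi$, and replace it by a model $X$ which is smooth away from $x$. Let $\pi\colon Y\to X$ be the blow up.

(1) Here $A<1$. As $Y$ is canonical, the canonical volume of $X$ is $\vol(K_Y)$, where $K_Y=\pi^*K_X-bE$ and $b=1-A$. For sufficiently divisible $m$, the space $H^0(Y,mK_Y)$ is the kernel of
\[
H^0(X,mK_X)\to\O_{X,x}/\{h\mid\ord_Eh\ge mb\}.
\]
The target is spanned by monomials of weight less than $mbr$ and of degree at most one in $w$. Its dimension is therefore $O(m^n)$, uniformly in $\Psi$. Hence $\vol(K_Y)\ge\vol(K_X)-v_0$ for a constant $v_0$ depending only on Setup \ref{Setup3}. Theorem \ref{criterion}, applied with $v+v_0$, gives $\vol(K_Y)>v$ for large $N$.

(2) For a divisor $P$ over $X$ with center $x$, we have
\[
A_X(P)=A_Y(P)+(a-1)\ord_PE>1 .
\]
So $X$ is terminal. If $X$ were uniruled, then $K_X$ would not be pseudo-effective, which contradicts Theorem \ref{criterion} for large $N$.

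Assume finally that $m_1\ge aq$ and $m_2\ge ap$. If $P$ is centered in the orbifold locus, then $A_X(P)\ge a$ by \eqref{orb}. Otherwise $E$ is Cartier at the generic point of the center, so $\ord_PE\ge1$ and again $A_X(P)\ge a$. Since $A_X(E)=a$, the minimal log discrepancy is $a$.
\end{proof}

To complete the proof of Theorem \ref{intro.thm}, it remains to choose the weights.

\begin{ex}\label{ex.dim}
The following data, with $i,j\ge0$, satisfy Setup \ref{Setup3} and $a<r$.
\[
\begin{array}{c|c|c|c}
(p,q,a,r)&(m_1,m_2)&e&n\\ \hline
(3,5,1,2)&(7+5i,\ 5+3j)&45+15(i+j)&12+5i+3j\\
(4,5,1,3)&(9+5i,\ 5)&60+20i&14+5i\\
(3,7,1,2)&(12,\ 4)&63&16
\end{array}
\]
The first row gives $n=12,15,17,18$ and all $n\ge20$. The other two give $n=14,16,19$. This proves Theorem \ref{intro.thm} \eqref{intro.1}.

For Theorem \ref{intro.thm} \eqref{intro.2}, take $r=1$, $p=2a+1$ and $q=2a+2$. The divisibility of $e$ by $pq$ only prescribes $m_1$ modulo $q$ and $m_2$ modulo $p$. As $p$ and $q$ are coprime, every large $n$ can be written as such a sum $m_1+m_2$ with $m_1\ge aq$ and $m_2\ge ap$. For $a=2$, the choice $(m_1,m_2)=(10,7)$ already gives a terminal double point of dimension $17$ which lies on no uniruled variety.
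\end{ex}

Condition \eqref{T2} forces $E$ to be terminal with $|-K_E|=\emptyset$. So the criterion as it stands cannot apply to threefolds. In the terminal case, Steps 3 and 4 of the proof of Theorem \ref{criterion} are not available. We leave the following open.

\begin{Ques}
Does Theorem \ref{intro.thm} \eqref{intro.1} hold for $3\le n\le11$ and for $n=13$? Do the terminal singularities of Theorem \ref{intro.thm} \eqref{intro.2} also force general type?
\end{Ques}

\begin{thebibliography}{HMX14}

\bibitem[BPT]{BPT} E.~Ballico, R.~Pignatelli, L.~Tasin, Weighted hypersurfaces with either assigned volume or many vanishing plurigenera, Comm. Algebra 41 (2013).

\bibitem[Bir21]{Bir21} C.~Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. 193 (2021).

\bibitem[Bir23]{Bir23} C.~Birkar, Singularities on Fano fibrations and beyond, arXiv:2305.18770.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

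\bibitem[BCdO]{BCdO} F.~Bogomolov, P.~Cascini, B.~de Oliveira, Singularities on complete algebraic varieties, Cent. Eur. J. Math. 4 (2006).

\bibitem[CG]{CG} C.~Ciliberto, S.~Greco, On normal surface singularities and a problem of Enriques, Comm. Algebra 28 (2000).

\bibitem[Dru]{Dru} S.~Druel, Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle, Math. Z. 267 (2011).

\bibitem[Gon]{Gon} Y.~Gongyo, On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero, Math. Res. Lett. 18 (2011).

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).

\bibitem[SGA2]{SGA2} A.~Grothendieck, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux, North-Holland, 1968.

\bibitem[HM]{HM} C.~Hacon, J.~McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. 138 (2007).

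\bibitem[HMX13]{HMX13} C.~Hacon, J.~McKernan, C.~Xu, On the birational automorphisms of varieties of general type, Ann. of Math. 177 (2013).

\bibitem[HMX14]{HMX14} C.~Hacon, J.~McKernan, C.~Xu, ACC for log canonical thresholds, Ann. of Math. 180 (2014).

\bibitem[JK]{JK} J.~Johnson, J.~Koll\'ar, K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective $3$-spaces, Ann. Inst. Fourier 51 (2001).

\bibitem[Kaw]{Kaw} M.~Kawakita, Inversion of adjunction on log canonicity, Invent. Math. 167 (2007).

\bibitem[K+]{K+} J.~Koll\'ar et al., Flips and abundance for algebraic threefolds, Ast\'erisque 211 (1992).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, Singularities of the minimal model program, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

\bibitem[Nak]{Nak} N.~Nakayama, Zariski-decomposition and abundance, MSJ Memoirs 14, 2004.

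\bibitem[Pro]{Pro} Yu.~Prokhorov, Blow-ups of canonical singularities, in Algebra (Moscow, 1998), de Gruyter, 2000.

\bibitem[Puk]{Puk} A.~Pukhlikov, Birational geometry of Fano direct products, Izv. Math. 69 (2005).

\bibitem[Sho]{Sho} V.~Shokurov, $3$-fold log flips, Russian Acad. Sci. Izv. Math. 40 (1993).

\bibitem[Zha]{Zha} Q.~Zhang, Rational connectedness of log $\Q$-Fano varieties, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
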